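\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Pb}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Bc}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathcal H}}

\title{Sharp monofractality and slow points of imaginary chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu=e^{i\beta\Gamma}$, $0<\beta<\sqrt d$, be the imaginary chaos of a log-correlated Gaussian field in dimension $d\ge1$, and let $Q(x,r)=x+[-r,r]^d$. For the planar free field, Aru, Baverez, Jego and Junnila showed that $|\mu(Q(x,r))|$ has local exponent $d-\beta^2/2$ at every point. We sharpen this from the exponent to the constant, for general fields and in all dimensions. The infimum over $x$ of $\limsup_{r\to0}r^{\beta^2/2-d}|\mu(Q(x,r))|$ is a positive and finite number $\theta_c$ depending only on $d$ and $\beta$. For each $\theta>\theta_c$, the points where this upper limit equals $\theta$ form a set of Hausdorff dimension $d-\lambda(\theta)>0$, where $\lambda$ is a persistence exponent. We also find the largest pointwise oscillation of $\mu$, and show that the constant which governs it governs the decay of $\lambda$ too.
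\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $d\ge1$, let $D\subset\R^d$ be open, and let $\Gamma$ be a centred Gaussian field on $D$ with covariance
\begin{equation}\label{E:cov}
-\log|x-y|+g(x,y),\qquad g\in H^{s}_{\mathrm{loc}}(D\times D)\text{ for some }s>d.
\end{equation}
In particular, $g$ is continuous. Fix $\beta\in(0,\sqrt d)$ and let $\Gamma_\eps$ be a mollification of $\Gamma$. For bounded measurable $f$ with compact support in $D$, the imaginary chaos is the $L^2$ limit
\begin{equation}\label{E:mu}
\mu(f)=\lim_{\eps\to0}\int f(x)\exp\Big(i\beta\Gamma_\eps(x)+\frac{\beta^2}{2}\big(\E[\Gamma_\eps(x)^2]-g(x,x)\big)\Big)dx;
\end{equation}
see \cite{LRV} and \cite[Section 3.1]{JSW}. We write $\mu(A)=\mu(\1_A)$ and
\[
Q(x,r)=x+[-r,r]^d,\qquad \xi=d-\frac{\beta^2}{2}>\frac d2,\qquad \alpha=\frac{2d}{\beta^2}>2.
\]
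The process $(x,r)\mapsto\mu(Q(x,r))$ has a continuous version (Lemma \ref{L:chain}), which we always use.

The basic example is the Dirichlet Gaussian free field (GFF) in a planar domain, for which \eqref{E:mu} is the normalisation of Aru, Baverez, Jego and Junnila \cite{ABJJ}. Their monofractality theorem \cite[Theorem 1.2]{ABJJ} says that in this example, almost surely,
\begin{equation}\label{E:old}
\liminf_{r\to0}\frac{\log|\mu(Q(x,r))|}{\log r}=\xi\qquad\text{for all }x\in D.
\end{equation}
They also describe typical points and fast points, where $r^{-\xi}|\mu(Q(x,r))|$ is unbounded. Related work includes the multifractal analysis of complex cascades \cite{BJ} and, more recently, the Fourier dimension of imaginary chaos on the circle \cite{BRV}.

This paper concerns the points at which $\mu$ is smallest. To our knowledge, \eqref{E:old} is the best available result on them. It does not decide whether $\mu(Q(x,r))$ can be $O(r^\xi)$, or $o(r^\xi)$, or even smaller than $r^\xi$ by every power of $|\log r|$.

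\subsection{Sharp monofractality}
Define
\[
\Theta(x)=\limsup_{r\to0}\frac{|\mu(Q(x,r))|}{r^{\xi}}\in[0,\infty].
\]

\begin{theorem}[Sharp monofractality]\label{T:mono}
There are constants $\theta_c,c^*\in(0,\infty)$, depending only on $d$ and $\beta$, such that almost surely, for every nonempty open $U\subset D$,
\begin{equation}\label{E:inf}
\inf_{x\in U}\Theta(x)=\theta_c
\end{equation}
and
\begin{equation}\label{E:sup}
\sup_{x\in U}\ \limsup_{r\to0}\frac{|\mu(Q(x,r))|}{r^{\xi}|\log r|^{1/\alpha}}=\Big(\frac d{c^*}\Big)^{1/\alpha}.
\end{equation}
\end{theorem}

Thus $\mu(Q(x,r))$ is $o(r^\xi)$ at no point, and is $O(r^\xi)$ on a dense set. In particular, \eqref{E:old} holds for every field \eqref{E:cov}. The main assertion is \eqref{E:inf}: both the positivity and the finiteness of the infimum are new for the planar GFF. For that field, \eqref{E:sup} is part of \cite[Theorem 1.5]{ABJJ}. Unlike the proof of \eqref{E:old} in \cite{ABJJ}, ours does not use the density estimates of \cite{AJJ}.

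\subsection{Slow points}
We call $x$ a \emph{slow point} if $\Theta(x)<\infty$. To count slow points, let $\Gamma^*$ be the field on $\R^d$ with covariance $-\log|x-y|$, defined modulo additive constants. Its chaos $\mu^*$ is defined up to a global phase (see Section \ref{SS:notation}). For $\theta>0$ set
\[
p_n(\theta)=\P\big(|\mu^*(Q(0,r))|\le\theta r^\xi\text{ for all }r\in[e^{-n},1]\big),
\]
and define the persistence exponent
\begin{equation}\label{E:lambda}
\lambda(\theta)=\lim_{\eps\downarrow0}\ \liminf_{n\to\infty}-\frac1n\log p_n(\theta+\eps)\in[0,\infty].
\end{equation}
This function is nonincreasing and right-continuous, and it depends only on $d$ and $\beta$. We use the convention $\dimH\varnothing=0$.

\begin{theorem}[Slow points]\label{T:slow}
The constant in \eqref{E:inf} is $\theta_c=\inf\{\theta:\lambda(\theta)<d\}$. Almost surely, for all $\theta>0$ and all nonempty open $U\subset D$,
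\begin{equation}\label{E:dim1}
\dimH\{x\in U:\Theta(x)\le\theta\}=(d-\lambda(\theta))_+.
\end{equation}
Moreover, for each $\theta>\theta_c$, almost surely for all such $U$,
\begin{equation}\label{E:dim2}
\dimH\{x\in U:\Theta(x)=\theta\}=d-\lambda(\theta)>0.
\end{equation}
\end{theorem}

For Brownian motion, the positivity and the finiteness of the analogue of $\theta_c$ are due to Dvoretzky \cite{Dvo} and Kahane \cite{Kah}, and the constant and the dimensions were found in \cite{Dav,GP,Per}. Slow points were constructed for fractional Brownian motion in \cite{EL} and for generalised Rosenblatt processes in \cite{DL}. Closest to Theorem \ref{T:slow} is the work of Khoshnevisan and Lee on parabolic SPDEs and fractional Brownian motion \cite{KL1,KL2}, where slow points are described by a boundary-crossing exponent. Like \cite{KL2}, we localise the process and use a second moment argument. Their two-point estimate relies on the Gaussian correlation inequality, which is not available here because $\{|\mu(Q)|\le t\}$ is not a convex condition on the field.

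We use relative entropy instead. Seen from a point $x$, the noise generating $\Gamma^*$ is an i.i.d.\ sequence indexed by scales. We construct a stationary law for this sequence under which $x$ is slow, and whose entropy per scale is at most $\lambda(\theta)$. The second moment method is then applied to the likelihood ratios of this law.

\subsection{The persistence exponent and the constant \texorpdfstring{$c^*$}{c*}}

\begin{theorem}[Persistence exponent]\label{T:lambda}
\leavevmode
\begin{enumerate}
\item[(i)] Replacing $\liminf$ by $\limsup$ in \eqref{E:lambda} does not change $\lambda$.
\item[(ii)] There is $c>0$ such that $\lambda(\theta)\ge\theta^{-c}$ for all small $\theta$.
\item[(iii)] $\lambda(\theta)=\exp(-(c^*+o(1))\theta^\alpha)$ as $\theta\to\infty$.
\item[(iv)] If $\lambda(\theta)<\infty$ and $\theta'>\theta$, then $\lambda(\theta')<\lambda(\theta)$.
\end{enumerate}
\end{theorem}

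It follows that the slow points have zero Lebesgue measure and full dimension. The constant $c^*$ in (iii) and in \eqref{E:sup} is defined by the next statement.

\begin{proposition}\label{P:tail}
There is $c^*=c^*(d,\beta)\in(0,\infty)$ such that $\log\P(Y>t)\sim-c^*t^\alpha$ as $t\to\infty$, both for $Y=|\mu^*(Q(0,1))|$ and for
\[
Y=\sup\{r^{-\xi}|\mu^*(Q(x,r))|:x\in Q(0,1),\ e^{-1}\le r\le1\}.
\]
\end{proposition}

For $d=2$, the first case is due to \cite{LSZ}; see also \cite[Appendix B]{ABJJ}. The exponent $\alpha$ was identified in every dimension in \cite[Theorem 1.4]{JSW}.

\begin{remark}
We do not obtain explicit values for $\theta_c$ or $c^*$. We also leave open whether $\lambda$ is left-continuous, and whether the infimum in \eqref{E:inf} is attained.
\end{remark}

\subsection{Organisation of the paper}
\begin{itemize}
\item Section \ref{S:prelim} gives moment bounds, reduces the theorems to $\mu^*$, and sets up the decomposition into scales.
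\item Section \ref{S:lambda} constructs the stationary law and proves Theorem \ref{T:lambda}.
\item Section \ref{S:slow} proves Theorem \ref{T:slow}, together with \eqref{E:inf}.
\item Section \ref{S:mono} completes the proof of Theorem \ref{T:mono}.
\item Appendix \ref{S:tail} proves Proposition \ref{P:tail}, using only Sections \ref{SS:notation} and \ref{SS:moments}.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and the reference field}\label{SS:notation}
We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Positive constants $c,C$ may change from line to line. The letter $K$ denotes a closed cube with nonempty interior.

Fix a smooth radial $w\ge0$ supported in the open unit ball with $\int w^2=1$, and put $\kappa=w*w$. Let $W$ be a white noise on $\R^d\times(0,\infty)$ with intensity $s^{-d-1}dy\,ds$. For $0\le a<b<\infty$, set
\[
X_{a,b}(z)=\int_{a\le s<b}w\Big(\frac{z-y}s\Big)W(dy,ds),\qquad
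h_b(z)=\int_{s\ge b}\Big[w\Big(\frac{z-y}s\Big)-w\Big(\frac{-y}s\Big)\Big]W(dy,ds).
\]
The function $v(z)=\int_0^1(1-\kappa(sz))\,ds/s$ is smooth, and $0\le v(z)\le C|z|^2$. The covariance of $X_{0,b}$ is
\begin{equation}\label{E:covb}
\int_0^b\kappa\Big(\frac{x-y}s\Big)\frac{ds}s=-\log|x-y|+\log b+c_0+v\Big(\frac{x-y}b\Big)
\end{equation}
for a constant $c_0\in\R$. The field $h_b$ is smooth and independent of $X_{0,b}$, with covariance $v(x/b)+v(y/b)-v((x-y)/b)$. Hence $\Gamma^*=X_{0,1}+h_1$ has covariance $-\log|x-y|+g^*(x,y)$, where $g^*(x,y)=c_0+v(x)+v(y)$. This is our representative of the field from the introduction.

Let $\mu^*=\mu_\infty$ be the chaos of $\Gamma^*$, and let $\mu_b$ be that of $X_{0,b}$. Conditioning on the noise in $\{s\ge\eps\}$ shows that
\[
\mu_b(f)=\lim_{\eps\to0}(e^{c_0}\eps)^{-\beta^2/2}\int fe^{i\beta X_{\eps,b}}.
\]
So $\mu_b(f)$ depends only on the noise in $\{(y,s):\operatorname{dist}(y,\operatorname{supp}f)<s<b\}$.

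Definition \eqref{E:mu} makes sense whenever $g$ is continuous. Adding an independent continuous centred Gaussian field $Y$ to $\Gamma$ multiplies the chaos by $e^{i\beta Y}$. In particular,
\begin{equation}\label{E:factor}
\mu^*=e^{i\beta h_b}\mu_b\quad\text{up to a global phase.}
\end{equation}
The maps $(y,s)\mapsto(x+ry,rs)$ preserve the law of $W$. If $\tilde\mu^*$ is built from the pulled-back noise, then
\begin{equation}\label{E:scale}
\big|\mu^*\big(f((\cdot-x)/r)\big)\big|=r^\xi|\tilde\mu^*(f)|\quad\text{a.s.}
\end{equation}

\subsection{Moment bounds}\label{SS:moments}
Let $p=2N$, with $q_j=1$ for $j\le N$ and $q_j=-1$ for $j>N$. By \cite[Section 3.2]{JSW},
\begin{equation}\label{E:moment}
\begin{gathered}
\E|\mu(f)|^p=\int\varrho(z)\prod_{j\le N}f(z_j)\overline{f(z_{N+j})}\,dz,\\
\varrho(z)=\prod_{j<k}|z_j-z_k|^{\beta^2q_jq_k}\exp\Big(-\frac{\beta^2}2\sum_{j,k}q_jq_kg(z_j,z_k)\Big).
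\end{gathered}
\end{equation}
Let $\varrho_b$ be this function for $\mu_b$. As $\sum q_j=0$, the exponential factor in $\varrho_\infty$ equals $1$, and $\varrho_b\to\varrho_\infty$ pointwise as $b\to\infty$.

The next lemma is the Onsager and nearest-neighbour argument of \cite{GuP,JSW}, written for an arbitrary set. For planar rectangles, compare \cite[Lemma 2.5]{ABJJ}.

\begin{lemma}\label{L:moment}
For $b\in(0,\infty]$, even $p$, and bounded Borel $A$ with $|A|\le(8b)^d$,
\[
\Big(\int_{A^p}\varrho_b\Big)^{1/p}\le Cp^{1/\alpha}|A|^{\xi/d}.
\]
\end{lemma}

\begin{proof}
By Fatou's lemma we may take $b<\infty$. Let $z_{n(j)}$ be the nearest neighbour of $z_j$, and let $r_j=b\wedge\frac12|z_j-z_{n(j)}|$. For small $\eps$,
\[
\varrho_b(z)=(e^{c_0}\eps)^{-p\beta^2/2}\exp\Big(-\frac{\beta^2}2\operatorname{Var}\sum_jq_jX_{\eps,b}(z_j)\Big).
\]
The regions $\{|y-z_j|<s,\ \eps\le s<r_j\}$ are disjoint, and the $j$th one contributes only to $X_{\eps,b}(z_j)$. So the variance is at least $\sum_j\log(r_j/\eps)$. Put $\delta=(|A|/p)^{1/d}\le8b$ and $u(z)=(\delta/|z|)^{\beta^2/2}\1_{|z|\le\delta}$. Then
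\[
\varrho_b(z)\le C^p\prod_jr_j^{-\beta^2/2}\le C^p\delta^{-p\beta^2/2}\sum_{I\subset\{1,\dots,p\}}\prod_{j\in I}u(z_j-z_{n(j)}).
\]
For almost every $z$, all cycles of $n$ have length two. We bound the right-hand side by summing over all possible restrictions $n|_I$. For given $I$, at most $2^pp^{k+m}$ of these have $k$ cycles and $m=|I|-2k$ other vertices. Since $\beta^2<d$, both $\int u$ and $\int u^2$ are at most $C|A|/p$. Integrating out leaves successively, and then the cycles, shows that each such product has integral at most $C^p|A|^pp^{-k-m}$. Hence $\int_{A^p}\varrho_b\le C^p\delta^{-p\beta^2/2}|A|^p$, as claimed.
\end{proof}

\begin{lemma}\label{L:chain}
Let $b\in(0,\infty]$, let $0<t\le b$ be finite, and let $z\in\R^d$. Let $f$ be a bounded, possibly random, function independent of the field defining $\mu_b$. Then
\[
V(x,r)=t^{-\xi}\mu_b(f\1_{Q(z+tx,tr)}),\qquad(x,r)\in Q(0,2)\times[0,2],
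\]
has a continuous version, and for even $p\ge4(d+1)$,
\[
\big\|\,\|V\|_{C^{1/8}}\big\|_p\le Cp^{1/\alpha}\sup_{y\in Q(z,4t)}\|f(y)\|_p.
\]
The same holds for $\mu$ if $Q(z,4t)$ stays in a compact subset of $D$, with $C$ depending also on $p$, $g$ and that subset.
\end{lemma}

\begin{proof}
Call the right-hand side $M$. By \eqref{E:moment}, H\"older's inequality, Lemma \ref{L:moment} and $\xi/d>1/2$,
\[
\|V(x,r)-V(x',r')\|_p\le M|(x,r)-(x',r')|^{1/2}.
\]
Also $V(x,0)=0$. The largest increment between dyadic neighbours of generation $n$ has $L^p$ norm at most $CM2^{n(d+1)/p-n/2}\le CM2^{-n/4}$, and Kolmogorov's chaining argument concludes. For $\mu$, use that $\varrho\le C_p\varrho_\infty$ on compact sets.
\end{proof}

\subsection{Reduction to the reference field}
Part (ii) below rests on a variant of the decomposition in \cite[Theorem A]{JSW2}.

\begin{lemma}\label{L:transfer}
Let $K\subset D$. The estimate
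\[
\sup_{x\in K}\big||\mu(Q(x,r))|-|\mu'(Q(x,r))|\big|=o(r^\xi)\qquad(r\to0)
\]
holds almost surely in each of the following cases.
\begin{enumerate}
\item[(i)] $\mu'=e^{i\beta Y}\mu$, where $Y$ is an independent centred Gaussian field with H\"older covariance near $K$.
\item[(ii)] $\mu'=\mu^*$, under a suitable coupling.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|Y(y)-Y(z)\|_p\le C_p|y-z|^\eta$ for some $\eta>0$. Apply Lemma \ref{L:chain} with $t=e^{-j}$ and $f=e^{i\beta Y}-e^{i\beta Y(z)}$, at each of the $O(e^{dj})$ points $z\in e^{-j}\Z^d$ for which $Q(z,t)$ meets $K$. The probability that one of these processes exceeds $e^{-\eta j/2}$ in modulus is at most $C_pe^{dj-p\eta j/2}$. Take $p$ large and use Borel--Cantelli.

(ii) Let $\chi\in C_c^\infty(D)$ equal $1$ near $K$. On a large torus with characters $e_k$, expand
\[
R(x,y):=\chi(x)\chi(y)(g-g^*)(x,y)=\sum_{k,l}R_{kl}e_k(x)\overline{e_l(y)}.
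\]
Put $a_k=\sum_l|R_{kl}|=a_{-k}$. By \eqref{E:cov} and Cauchy--Schwarz, $\sum_ka_k(1+|k|)^\eta<\infty$ for some $\eta>0$. So $R'(x,y)=\sum_ka_ke_k(x-y)$ is a real H\"older covariance. So is $R+R'$, because its Fourier matrix is Hermitian and diagonally dominant, with nonnegative diagonal.

Add to $\Gamma$ an independent field with covariance $R'$, and to $\Gamma^*$ one with covariance $R+R'$. The two sums have the same law near $K$. Couple them so that they coincide there, and apply (i) twice.
\end{proof}

Every open set is a countable union of rational closed cubes. It is therefore enough to prove Theorems \ref{T:mono} and \ref{T:slow} for $\mu^*$, with a fixed cube $K$ in place of $U$. \emph{From now on $\mu=\mu^*$.} Define the continuous functions
\[
\Phi_j(x)=\sup_{e^{-j-1}\le r\le e^{-j}}r^{-\xi}|\mu^*(Q(x,r))|,\qquad\text{so that}\qquad\Theta=\limsup_{j\to\infty}\Phi_j.
\]

\subsection{The noise seen from a point}\label{SS:shells}
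For $j\in\Z$, let
\[
\Bc_j(x)=\{(y,s):|y-x|_\infty<e^{-j},\ 0<s<e^{-j}\}.
\]
The shells $\Bc_j(x)\setminus\Bc_{j+1}(x)$ partition $\R^d\times(0,\infty)$. Fix an orthonormal basis of $L^2(\Bc_0(0)\setminus\Bc_1(0),s^{-d-1}dy\,ds)$ consisting of bounded functions that vanish near $s=0$. Transport it to the other shells by translation and dilation, and let $\omega_j(x)\in\R^\N$ be the coordinates of $W$ in the $j$th shell around $x$.

For each $x$, the sequence $\omega(x)=(\omega_j(x))_{j\in\Z}$ has the standard Gaussian product law $\Pb$ on $\Omega=(\R^\N)^\Z$. We identify $W$ with $\omega(0)$. Let $(\sigma\omega)_j=\omega_{j+1}$, and write $\chi_j=\chi\circ\sigma^j$ for a function $\chi$ on $\Omega$. A function or event \emph{depends on} $I\subset\Z$ if it is measurable with respect to $(\omega_j)_{j\in I}$.

We need two functions on $\Omega$:
\[
\phi=\Phi_0(0),\qquad
\psi=\sum_{k\in\Z^d}(1+|k|)^{-d-1}\sup_{r\le2}\big|\mu^*(e^{i\langle k,\cdot\rangle}\1_{Q(0,r)})\big|.
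\]
The second is used only for Theorem \ref{T:lambda}(iv). For an integer $\ell\ge2$, define $\phi^\ell$ and $\psi^\ell$ by the same formulas, with $\mu^*$ replaced by $\1_{Q(0,2e^{-\ell})^c}\,\mu_{e^{\ell-1}}$. They involve only the noise in $\Bc_{-\ell}(0)\setminus\Bc_\ell(0)$, so they depend on $[-\ell,\ell)$. The following lemma plays the role of \cite[Lemma 2.7]{ABJJ}.

\begin{lemma}\label{L:local}
For $\chi\in\{\phi,\psi\}$, $\ell\ge2$ and $t>0$,
\[
\Pb(|\chi-\chi^\ell|>te^{-\ell/2})\le Ce^{-ct},\qquad\Pb(\chi^\ell>t)\le Ce^{-ct^\alpha}.
\]
\end{lemma}

\begin{proof}
Let $b=e^{\ell-1}$, and let $f$ be deterministic with $|f|\le1$. After removing the phase in \eqref{E:factor}, the difference between $\mu^*(f\1_{Q(0,r)})$ and its localised version is
\[
\mu_b\big(f(e^{i\beta h_b}-1)\1_{Q(0,r)}\big)+\mu_b\big(f\1_{Q(0,r\wedge2e^{-\ell})}\big).
\]
On $Q(0,4)$ we have $\|h_b(y)\|_p\le C\sqrt p\,e^{-\ell}$. Apply Lemma \ref{L:chain} at scales $1$ and $e^{-\ell}$. The suprema over $r\le2$ of the two terms have $L^p$ norms at most $Cp^{1/\alpha+1/2}e^{-\ell}$ and $Cp^{1/\alpha}e^{-\xi\ell}$. Hence $\|\chi-\chi^\ell\|_p\le Cpe^{-\ell/2}$. The same lemma gives $\|\chi^\ell\|_p\le Cp^{1/\alpha}$. Now use Markov's inequality and optimise in $p$.
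\end{proof}

We will evaluate $\phi$ and $\psi$ under laws that are singular with respect to $\Pb$. To do so, fix finite nonnegative Borel representatives of $\chi^\ell$ depending on $[-\ell,\ell)$, and \emph{define} $\chi=\limsup_\ell\chi^\ell$ on all of $\Omega$. By Lemma \ref{L:local}, this agrees $\Pb$-a.s.\ with the earlier definition. By \eqref{E:scale}, for each $x$ and $j$,
\begin{equation}\label{E:Phi}
\Phi_j(x)=\phi_j(\omega(x))\ \text{ a.s.},\qquad\text{and so}\qquad p_n(\theta)=\Pb(\phi_j\le\theta\text{ for }0\le j<n).
\end{equation}

\subsection{Laws of finite entropy}
For a probability measure $\nu$ on $\Omega$ and a finite interval $I\subset\Z$, let $H_I(\nu)$ be the relative entropy of the marginal of $\nu$ on $I$ with respect to that of $\Pb$. We use two standard facts. First, since $\Pb$ is a product measure, the entropies on disjoint intervals sum to at most the total relative entropy. Second, $H_I(\nu)$ is the supremum of $\E_\nu f-\log\E_\Pb e^f$ over bounded $f$ depending on $I$. Thus $H_I$ is convex and lower semicontinuous for setwise convergence, and for events $E$ depending on $I$,
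\begin{equation}\label{E:ent}
\nu(E)\log\frac1{\Pb(E)}\le H_I(\nu)+\log2.
\end{equation}
Let $\Mc(M)$ be the set of $\nu$ such that $H_I(\nu)\le M|I|$ for all $I$. This set is invariant under $\sigma$.

\begin{lemma}\label{L:tame}
For $\nu\in\Mc(M)$, $\chi\in\{\phi,\psi\}$, $\ell\ge2$ and $B\ge2$,
\[
\nu(|\chi-\chi^\ell|>e^{-\ell/4})\le C(1+M)e^{-\ell/5},\qquad\nu(\psi>B)\le C(1+M)B^{-7/4}.
\]
\end{lemma}

\begin{proof}
The event $\{|\chi^{m+1}-\chi^m|>e^{-m/4}/5\}$ depends on an interval of length $2m+2$. By Lemma \ref{L:local}, its $\Pb$-probability is at most $C\exp(-ce^{m/4})$. By \eqref{E:ent}, its $\nu$-probability is at most $C(1+M)me^{-m/4}$. Summing over $m\ge\ell$ gives the first bound. Similarly, $\nu(\psi^\ell>B-1)\le C(1+M)\ell B^{-\alpha}$. Taking $\ell=\lceil10\log B\rceil$ gives the second bound, since $\alpha>2$.
\end{proof}

\section{The persistence exponent: proof of Theorem \ref{T:lambda}}\label{S:lambda}

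\subsection{A stationary law and proof of (i)}\label{SS:nu}
Fix $\theta$ with $\lambda=\lambda(\theta)<\infty$. The following compactness argument is familiar from process-level large deviations \cite{DV}.

\begin{proposition}\label{P:nu}
There is a $\sigma$-invariant $\nu\in\Mc(\lambda)$ with $\nu(\phi\le\theta)=1$.
\end{proposition}

\begin{proof}
Choose $\eps_m\downarrow0$ and $n_m\uparrow\infty$ such that $M_m=-n_m^{-1}\log p_{n_m}(\theta+\eps_m)\to\lambda$. Let $P^m$ be $\Pb$ conditioned on $\{\phi_j\le\theta+\eps_m,\ 0\le j<n_m\}$. Its total relative entropy is $n_mM_m$. Put
\[
\nu^m=\frac1{n_m}\sum_{0\le j<n_m}P^m\circ\sigma^{-j},
\]
so that $\nu^m(\phi\le\theta+\eps_m)=1$. The translates of an interval $I$ split into $|I|$ families of disjoint intervals. Hence
\[
H_I(\nu^m)\le\frac1{n_m}\sum_jH_{I+j}(P^m)\le M_m|I|.
\]
The densities of the $\nu^m$ on each $I$ are thus uniformly integrable. By the Dunford--Pettis theorem, a diagonal extraction and Kolmogorov's extension theorem, a subsequence converges to a law $\nu$ on every event depending on a finite interval. This law belongs to $\Mc(\lambda)$. It is invariant because $\nu^m$ and its shift differ by $O(1/n_m)$ in total variation.

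Finally, Lemma \ref{L:tame} gives $\nu^m(\phi^\ell>\theta+\eps_m+e^{-\ell/4})\le Ce^{-\ell/5}$. Hence $\nu(\phi^\ell>\theta+2e^{-\ell/4})\le Ce^{-\ell/5}$, and $\phi\le\theta$ holds $\nu$-a.s.\ by Borel--Cantelli.
\end{proof}

Let $Z_{k,n}$ be the density of $\nu$ with respect to $\Pb$ on $[k,n)$, with $Z_{n,n}=1$. Put $\nu_n=Z_{0,n}\Pb$. Then $\nu_n\in\Mc(\lambda)$, because $H_I(\nu_n)=H_{I\cap[0,n)}(\nu)$. For $k\ge9$, set $\ell_k=\lceil\sqrt k\rceil$, $I_k=[\ell_k,k-\ell_k]\cap\Z$, and
\[
A_k=\{\phi^{\ell_k}_j\le\theta+e^{-\ell_k/4}\ \forall j\in I_k\},\qquad
A_k'=\{\phi_j\le\theta+2e^{-\ell_k/4}\ \forall j\in I_k\}.
\]
The event $A_k$ depends on $[0,k)$. By Lemma \ref{L:tame},
\begin{equation}\label{E:Anu}
\nu(A_k^c)+\sup_n\nu_n(A_k\setminus A_k')\le Cke^{-\sqrt k/5}.
\end{equation}
By Lemma \ref{L:local}, $\Pb(A_k\setminus A_k')\le Ck\exp(-ce^{\sqrt k/4})$. For every $\eps>0$ and all large $k$, we also have $\Pb(A_k')\le p_{|I_k|}(\theta+\eps)$. Therefore
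\begin{equation}\label{E:AP}
\Pb(A_k)\le e^{-\lambda k+o(k)}.
\end{equation}

\begin{lemma}\label{L:large}
If $E_n\subset A_n$ and $\liminf_n\nu_n(E_n)>0$, then $\Pb(E_n)\ge e^{-\lambda n-o(n)}$.
\end{lemma}

\begin{proof}
The total relative entropy of $\nu_n$ is at most $\lambda n$. Restrict it to the partition $\{E_n,A_n\setminus E_n,A_n^c\}$ and write $q=\nu_n(E_n)$. This gives
\[
\lambda n+\log3\ge q\log\frac1{\Pb(E_n)}+(\nu(A_n)-q)\log\frac1{\Pb(A_n)}.
\]
By \eqref{E:Anu} and \eqref{E:AP}, the last term is at least $(1-q)\lambda n-o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lambda}(i)]
We may assume $\lambda<\infty$. Lemma \ref{L:large} with $E_n=A_n\cap A_n'$ gives $p_{|I_n|}(\theta+\eps)\ge e^{-\lambda n-o(n)}$ for every $\eps>0$. The claim follows because $|I_n|\sim n$ and $p_n$ is nonincreasing in $n$.
\end{proof}

\subsection{Small values of \texorpdfstring{$\theta$}{theta}: proof of (ii)}

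\begin{lemma}\label{L:small}
For all $\eps>0$, we have $\Pb(\phi\le\eps)\le C\exp(-c\eps^{-1/(3\xi)})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:lambda}(ii), assuming Lemma \ref{L:small}]
Let $\theta$ be small. We may assume $\lambda(\theta)\le\theta^{-1/2}$. Take $\nu$ from Proposition \ref{P:nu}, $\ell=\lceil5\log(1/\theta)\rceil$ and $E=\{\phi^\ell\le2\theta\}$. Lemma \ref{L:tame} gives $\nu(E)\ge1/2$. Lemmas \ref{L:local} and \ref{L:small} give
\[
\Pb(E)\le\Pb(\phi\le3\theta)+Ce^{-c/\theta}\le C\exp(-c\theta^{-1/(3\xi)}).
\]
By \eqref{E:ent}, $2\ell\lambda(\theta)\ge c\theta^{-1/(3\xi)}-C$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:small}]
Let $m$ be a large integer, $b=1/(8m)$ and $\rho=m^{-3}$. For $0\le j<m$, let
\[
r_j=\frac12+\frac j{2m},\qquad U_j=Q(0,r_j+2b)\setminus Q(0,r_j).
\]
Then $|\mu^*(U_j)|\le2\phi$. The $U_j$ are at mutual distance at least $2b$. So by \eqref{E:factor}, the variables $|\mu^*(U_j)|=|\mu_b(f\1_{U_j})|$, where $f=e^{i\beta h_b}$, are independent given $h_b$.

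The field $\nabla h_b$ is stationary, and $b(\nabla h_b)(b\,\cdot)$ has the law of $\nabla h_1$. Covering $Q(0,1)$ by $Cm^d$ cubes of side $b$ and using Fernique's theorem, we get
\[
\P\Big(\sup_{Q(0,1)}|\nabla h_b|>m^2\Big)\le Cm^de^{-cm^2}.
\]
Condition on an $h_b$ outside this event.

Choose a cube $Q'=Q(z,2\rho)\subset U_j$. Let $\mu_b'$ be obtained from $\mu_b$ by resampling the noise in $Q(z,\rho)\times[\rho/2,\rho]$. This noise affects only $Q'$. Its contribution to the covariance is $\kappa_0((x-z)/\rho,(y-z)/\rho)$, for a fixed continuous $\kappa_0\ge0$ that is not identically zero. Put
\[
\Delta=(\mu_b-\mu_b')(f\1_{U_j})=(\mu_b-\mu_b')(f\1_{Q'}).
\]
Then
\[
\E|\Delta|^2=2\int_{Q'\times Q'}\operatorname{Re}\big(f(x)\overline{f(y)}\big)\,\varrho_b(x,y)\Big(1-e^{-\beta^2\kappa_0(\frac{x-z}\rho,\frac{y-z}\rho)}\Big)dx\,dy\ge c\rho^{2\xi}.
\]
Indeed, $\varrho_b(x,y)\ge|x-y|^{-\beta^2}$ by \eqref{E:covb}, and $h_b$ varies by $O(1/m)$ on $Q'$. Lemma \ref{L:moment} gives $\|\Delta\|_4\le C\rho^\xi$. By the Paley--Zygmund inequality, $\P(|\Delta|>4c_1\rho^\xi)\ge2c_1$ for some $c_1>0$ independent of $m$ and $h_b$.

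The two terms of $\Delta$ have the same conditional law, so $|\mu^*(U_j)|>2c_1\rho^\xi$ with conditional probability at least $c_1$. Hence
\[
\Pb(\phi\le c_1m^{-3\xi})\le(1-c_1)^m+Cm^de^{-cm^2},
\]
and the lemma follows.
\end{proof}

\subsection{Large values of \texorpdfstring{$\theta$}{theta}: proof of (iii)}
We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS} in the following form. Let events $E_a$ be determined by independent variables, and write $a'\sim a$ if $E_{a'}$ and $E_a$ share a variable. If $x_a\in[0,1)$ and $\P(E_a)\le x_a\prod_{a'\sim a}(1-x_{a'})$ for all $a$, then $\P(\bigcap_aE_a^c)\ge\prod_a(1-x_a)$. Countable families are allowed, by monotone limits.

\begin{proof}[Proof of Theorem \ref{T:lambda}(iii)]
Since $\phi$ lies between the two variables of Proposition \ref{P:tail}, we have $\log\Pb(\phi>t)\sim-c^*t^\alpha$.

\emph{Upper bound.} Let $\theta$ be large and $L=\lceil\theta\rceil$. For $0\le j<n$, put
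\[
E_{j,L}=\{\phi^L_j>\theta-1\},\qquad E_{j,\ell}=\{|\phi_j^\ell-\phi_j^{\ell-1}|>e^{-\ell/4}\}\quad(\ell>L).
\]
If none of these events occurs, then $\phi_j\le\theta$ for $0\le j<n$. Give $E_{j,\ell}$ the weight $x_\ell=e^\ell\,\Pb(E_{0,\ell})$. By Lemma \ref{L:local} and the tail of $\phi$,
\[
\Sigma:=\sum_{\ell\ge L}\ell x_\ell\le\exp(-(c^*+o(1))\theta^\alpha).
\]
The event $E_{j,\ell}$ shares a coordinate with at most $2(\ell+\ell')\le2\ell\ell'$ events of level $\ell'$, and
\[
\prod_{\ell'\ge L}(1-x_{\ell'})^{2\ell\ell'}\ge e^{-4\ell\Sigma}\ge e^{-\ell}.
\]
So the local lemma applies and gives $p_n(\theta)\ge e^{-2n\Sigma}$. Thus $\lambda(\theta)\le2\Sigma$.

\emph{Lower bound.} We now know that $\lambda(\theta)\le1$ for large $\theta$. Take $\nu$ from Proposition \ref{P:nu}, $\ell=\lceil\theta^{\alpha+1}\rceil$ and $E=\{\phi^\ell>\theta+1\}$. Lemma \ref{L:local} gives $\Pb(E)=\exp(-(c^*+o(1))\theta^\alpha)$. Lemma \ref{L:tame} gives $\nu(E)\le Ce^{-\ell/5}=o(\Pb(E))$. Testing the entropy against $-\1_E$ yields
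\[
2\ell\lambda(\theta)\ge-\nu(E)+(1-e^{-1})\Pb(E)\ge\tfrac12\Pb(E).\qedhere
\]
\end{proof}

\subsection{Strict monotonicity: proof of (iv)}
The idea is to perturb $\nu$-typical configurations so that their Gaussian measure grows exponentially, while each $\phi_k$ changes only slightly. Let $\zeta$ be one scalar coordinate of $\omega_0$, so that $\zeta_j$ is the corresponding coordinate of $\omega_j$.

\begin{lemma}\label{L:shift}
Let $J$ be a finite set of nonnegative integers. Let $T:\Omega\to\Omega$ be a measurable map that adds $t_j(\omega)\in[-1,1]$ to $\zeta_j$ for $j\in J$, and fixes all other coordinates. Assume $\Pb\circ T^{-1}\ll\Pb$. Then $\Pb$-a.s., for all $k\ge0$,
\[
|\phi_k\circ T-\phi_k|\le C\sum_{j\in J}|t_j|\,e^{-|k-j|/2}\psi_{k\vee j},
\]
where $C$ may depend on $\zeta$, but not on $J$ or $T$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:lambda}(iv), assuming Lemma \ref{L:shift}]
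We use the notation of Section \ref{SS:nu}.

\emph{Step 1: choice of a direction.} Let $\zeta$ be a scalar coordinate of $\omega_0$, let $u\in C_c^\infty(\R)$, and let $E$ be an event involving finitely many scalar coordinates of $\omega$ other than $\zeta$. Put
\[
V=u(\zeta)\1_E,\qquad S=(u'(\zeta)-\zeta u(\zeta))\1_E.
\]
Suppose that $\E_\nu S=0$ for all such choices. Then the measure $\pi=\nu(\{\zeta\in\cdot\}\cap E)$ solves $\pi'+x\pi=0$ in the sense of distributions, so it is $\nu(E)$ times the standard Gaussian law. By stationarity, each scalar coordinate is then standard Gaussian and independent of all the others, and $\nu=\Pb$. This is impossible because $\Pb(\phi>\theta)>0$.

We can thus fix $\zeta,u,E$ with $|u|\le1$ and $\E_\nu S>0$. Choose $m$ such that $V$ and $S$ depend on $[-m,m)$. Let $J_n=2m\Z\cap[m,n-m]$.

\emph{Step 2: a set of regular configurations.} The sum $\sum_{j\in J_n}S_j$ is bounded by $Cn$ and has $\nu_n$-mean $|J_n|\E_\nu S$. So there is $c_1>0$ such that, for large $n$, it exceeds $c_1n$ with $\nu_n$-probability at least $c_1$.

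Let $B$ be large. Call $j\in J_n$ \emph{bad} if $\psi_{j+k}>Be^{k/4}$ for some $k\ge0$. By Lemma \ref{L:tame}, each $j$ is bad with $\nu_n$-probability at most $CB^{-7/4}$. Hence there are more than $B^{-3/2}n$ bad indices with $\nu_n$-probability at most $CB^{-1/4}\le c_1/2$. By \eqref{E:Anu} and Lemma \ref{L:large}, the event
\[
E_n=A_n\cap A_n'\cap\Big\{\sum_{j\in J_n}S_j\ge c_1n\Big\}\cap\{\text{at most }B^{-3/2}n\text{ indices are bad}\}
\]
satisfies $\Pb(E_n)\ge e^{-\lambda n-o(n)}$. For large $B$, the set of bad indices takes at most $\exp(B^{-5/4}n)$ values on $E_n$. So there is $E_n'\subset E_n$ on which the indices that are not bad form a deterministic set $J\subset J_n$, and
\[
\Pb(E_n')\ge\exp(-\lambda n-B^{-5/4}n-o(n)).
\]

\emph{Step 3: the perturbation.} Let $\delta=c_2/B$, and let $T$ add $\delta V_j$ to $\zeta_j$ for each $j\in J$. The windows $[j-m,j+m)$ are disjoint. So once the other coordinates are fixed, $T$ is a product of one-dimensional diffeomorphisms if $\delta$ is small. In particular, $T$ and $T^{-1}$ preserve null sets. A change of variables gives
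\begin{align*}
\Pb(TE_n')&\ge\int_{E_n'}\exp\Big(\delta\sum_{j\in J}S_j-C\delta^2n\Big)d\Pb\\
&\ge\exp\Big(n\big(-\lambda+c_1\delta-C\delta B^{-3/2}-C\delta^2-B^{-5/4}-o(1)\big)\Big).
\end{align*}
By Lemma \ref{L:shift}, $|\phi_k\circ T-\phi_k|\le CB\delta=Cc_2$ almost everywhere on $E_n'$. First fix $c_2$ with $Cc_2\le(\theta'-\theta)/2$. As $E_n'\subset A_n'$, we get $\Pb(TE_n')\le p_{|I_n|}(\theta')$ for large $n$. Then take $B$ so large that $C\delta B^{-3/2}+C\delta^2+B^{-5/4}\le c_1\delta/2$. It follows that $\lambda(\theta')\le\lambda-c_1\delta/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:shift}]
Multiply a smooth $f$ by a cutoff equal to $1$ on $Q(0,2)$ and supported in $Q(0,3)$, and expand the product in a Fourier series on $[-\pi,\pi]^d$. This gives a version of $\mu^*(f\1_{Q(0,r)})$ that is linear in $f$ and satisfies
\begin{equation}\label{E:dual}
\sup_{r\le2}|\mu^*(f\1_{Q(0,r)})|\le C\psi\|f\|_{C^{d+1}(Q(0,3))}.
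\end{equation}
By \eqref{E:scale}, the rescaled bound holds at scale $e^{-j}$ with $e^{-j\xi}\psi_j$ in place of $\psi$.

Suppose first that $t$ is deterministic. Adding $t_j$ to $\zeta_j$ adds $t_j\gamma(e^j\cdot)$ to $\Gamma^*$, where $\gamma(z)=\E[\zeta\,\Gamma^*(z)]$. By our choice of basis, $\gamma$ is smooth and supported in $Q(0,2)$. Make the changes in increasing order of $j$. Before the change at $j$, the chaos has been multiplied by
\[
f_j=\exp\Big(i\beta\sum_{l\in J,\,l<j}t_l\gamma(e^l\cdot)\Big).
\]
The $C^{d+1}$ norm of $f_j(e^{-k}\cdot)$ is bounded uniformly over $k\ge j$.

If $j\le k$, we may discard the constant phase $e^{i\beta t_j\gamma(0)}$. We then apply \eqref{E:dual} at scale $e^{-k}$ to
\[
z\mapsto f_j(e^{-k}z)\big(e^{i\beta t_j(\gamma(e^{j-k}z)-\gamma(0))}-1\big),
\]
whose norm is at most $C|t_j|e^{j-k}$. So $\phi_k$ changes by at most $C|t_j|e^{j-k}\psi_k$.

If $j>k$, we apply \eqref{E:dual} at scale $e^{-j}$ to $z\mapsto f_j(e^{-j}z)(e^{i\beta t_j\gamma(z)}-1)$. This function is supported in $Q(0,2)$ and has norm at most $C|t_j|$. So $\phi_k$ changes by at most $C|t_j|e^{-\xi(j-k)}\psi_j$. Summing over $j$ proves the bound for deterministic $t$.

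For random $t$, let $\Phi^t$ be $\Phi_k(0)$ computed for $\exp(i\beta\sum_jt_j\gamma(e^j\cdot))\mu^*$. By \eqref{E:dual}, it is a.s.\ continuous in $t$, so the bound on $|\Phi^t-\phi_k|$ holds for all $t\in[-1,1]^J$ at once. For each fixed $t$, we have $\Phi^t(\omega)=\phi_k(\omega+t)$ a.s. By Fubini's theorem, $\phi_k$ therefore has a version $\hat\phi_k$ that is continuous in $(\zeta_j)_{j\in J}$, and for almost every $\omega$, $\hat\phi_k(\omega+t)=\Phi^t(\omega)$ for all $t$. Since $\Pb\circ T^{-1}\ll\Pb$, we have $\phi_k\circ T=\hat\phi_k\circ T$ a.s.
\end{proof}

\section{Slow points: proof of Theorem \ref{T:slow}}\label{S:slow}

Fix a cube $K$, and write $\mathcal S(\theta)=\{x\in K:\Theta(x)\le\theta\}$. The theorem follows from two statements.

\begin{lemma}\label{L:upper}
For each $\theta>0$, almost surely $\dimH\mathcal S(\theta)\le(d-\lambda(\theta))_+$. If $\lambda(\theta)>d$, then $\mathcal S(\theta)$ is almost surely empty.
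\end{lemma}

\begin{proposition}\label{P:lower}
If $\lambda(\theta)<d$, then almost surely $\mathcal S(\theta)$ carries a probability measure $\mathfrak m$ such that $\iint|x-y|^{-s}\mathfrak m(dx)\mathfrak m(dy)<\infty$ for every $0<s<d-\lambda(\theta)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:slow} and of \eqref{E:inf}]
Define $\theta_c=\inf\{\theta:\lambda(\theta)<d\}$. It belongs to $(0,\infty)$ by Theorem \ref{T:lambda}(ii) and (iii). We have $\lambda<d$ on $(\theta_c,\infty)$, and $\lambda>d$ on $(0,\theta_c)$ by (iv). Applying the two statements to rational $\theta$ gives \eqref{E:inf}.

A measure of finite $s$-energy gives no mass to sets of dimension less than $s$. So \eqref{E:dim1} holds a.s.\ for each fixed $\theta$. It then holds simultaneously for the rationals and for the countably many discontinuities of $(d-\lambda)_+$. By monotonicity it holds for all $\theta$.

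Finally, fix $\theta>\theta_c$. For rational $\theta'<\theta$, Lemma \ref{L:upper} and Theorem \ref{T:lambda}(iv) give $\dimH\mathcal S(\theta')<d-\lambda(\theta)$. So $\mathfrak m(\mathcal S(\theta'))=0$. Hence $\mathfrak m$ is carried by $\{\Theta=\theta\}$, which proves \eqref{E:dim2}.
\end{proof}

\subsection{Proof of Lemma \ref{L:upper}}
\begin{proof}
Fix $\delta>0$ and $\lambda'<\lambda(\theta)$. Choose $\eps>0$ such that $p_n(\theta+2\eps)\le e^{-\lambda'n}$ for large $n$. Apply Lemma \ref{L:chain} with $t=e^{-j}$ and large $p$, and take a union bound over $O(e^{dj})$ centres. By Borel--Cantelli, there is an a.s.\ finite $C'$ such that
\[
|\Phi_j(x)-\Phi_j(z)|\le C'e^{\delta j/16}\big(e^j|x-z|_\infty\big)^{1/8}
\]
whenever $j\ge0$, $x\in K$ and $|x-z|_\infty\le e^{-j}$. If $j\le n$ and $|x-z|_\infty\le r_n:=e^{-(1+\delta)n}$, the right-hand side is at most $C'e^{-\delta n/16}$.

The set $\mathcal S(\theta)$ is contained in the union over $j_0$ of
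\[
F_{j_0}=\{x\in K:\Phi_j(x)\le\theta+\eps\text{ for all }j\ge j_0\}.
\]
For large $n$, the set $F_{j_0}$ is covered by those cubes $Q(z,r_n)$, $z\in r_n\Z^d$, that meet $K$ and satisfy $\Phi_j(z)\le\theta+2\eps$ for $j_0\le j<n$. By \eqref{E:Phi}, their expected number is $O(e^{((1+\delta)d-\lambda')n})$. By Borel--Cantelli, their number is eventually at most $n^2e^{((1+\delta)d-\lambda')n}$.

So $\dimH F_{j_0}\le(d-\lambda'/(1+\delta))_+$, and $F_{j_0}$ is empty if $\lambda'>(1+\delta)d$. Let $\delta\downarrow0$ and $\lambda'\uparrow\lambda(\theta)$.
\end{proof}

\subsection{Proof of Proposition \ref{P:lower}}
Let $\lambda=\lambda(\theta)<d$, and recall the notation of Section \ref{SS:nu}. The key estimate says that the first $k$ scales contribute at most $e^{\lambda k+o(k)}$ to the likelihood ratio, however many finer scales are revealed. It is a one-sided relative of Barron's ergodic theorem for densities \cite{Bar}.

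\begin{lemma}\label{L:ratio}
There are $k_1$ and deterministic numbers $a_k=e^{\lambda k+o(k)}$ such that
\[
\nu\big(Z_{0,n}\le a_kZ_{k,n}\text{ for all }n\ge k\ge k_1\big)>0.
\]
\end{lemma}

\begin{proof}
The densities are $\nu$-a.s.\ positive. Put $M_{k,n}=Z_{k,n}/Z_{0,n}$ for $n\ge k$. Up to $\Pb$-null sets, $\{Z_{0,n+1}>0\}\subset\{Z_{0,n}>0\}$. So for $E$ depending on $[0,n)$,
\[
\E_\nu[M_{k,n+1}\1_E]\le\E_\Pb[Z_{k,n+1}\1_E\1_{Z_{0,n}>0}]=\E_\Pb[Z_{k,n}\1_E\1_{Z_{0,n}>0}]=\E_\nu[M_{k,n}\1_E].
\]
Thus $(M_{k,n})_{n\ge k}$ is a nonnegative $\nu$-supermartingale with mean at most $1$. Call its limit $R^{(k)}$. By stationarity, $M_{k,n}=\prod_{0\le j<k}M_{1,n-j}\circ\sigma^j$, and so
\[
R^{(k)}=\prod_{0\le j<k}R^{(1)}\circ\sigma^j.
\]

Next, $\E_\nu[-\log M_{1,n}]=H_{[0,n)}(\nu)-H_{[0,n-1)}(\nu)$. These differences have lower limit at most $\lambda$, because $H_{[0,n)}(\nu)\le\lambda n$. The maximal inequality $\nu(\sup_nM_{1,n}>t)\le1/t$ shows that $\sup_n\log^+M_{1,n}$ is integrable. By Fatou's lemma, $\log R^{(1)}$ is integrable and $\E_\nu[-\log R^{(1)}]\le\lambda$.

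By Birkhoff's theorem, $-k^{-1}\log R^{(k)}$ converges $\nu$-a.s.\ to a limit with mean at most $\lambda$. The limit is therefore at most $\lambda$ with positive probability. Egorov's theorem gives numbers $b_k=e^{\lambda k+o(k)}$ and an event of positive probability on which $R^{(k)}\ge1/b_k$ for all $k$ beyond a deterministic index.

Put $a_k=k^2b_k$. Optional stopping at the first $n$ with $M_{k,n}<1/a_k$ gives
\[
\nu\Big(\inf_{n\ge k}M_{k,n}<1/a_k,\ R^{(k)}\ge1/b_k\Big)\le k^{-2}.
\]
Sum this over $k\ge k_1$, with $k_1$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lower}]
\emph{Step 1: first moment.} For $k_0\ge k_1$ and $n\ge k_0+2$, put
\[
G_n=\bigcap_{k=k_0}^n\big(A_k\cap A_k'\cap\{Z_{0,n}\le a_kZ_{k,n}\}\big),\qquad F_n(x)=(Z_{0,n}\1_{G_n})(\omega(x)).
\]
If the events $A_k'$ are omitted, the intersection depends on $[0,n)$, so it has the same probability under $\nu_n$ as under $\nu$. By Lemma \ref{L:ratio} and the summable bound \eqref{E:Anu}, we can fix $k_0$ such that
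\begin{equation}\label{E:first}
\E F_n(x)=\nu_n(G_n)\ge c>0\qquad\text{for all }n\text{ and }x.
\end{equation}

\emph{Step 2: second moment.} Let $K_n=K\cap2e^{-n}\Z^d$ and $x,y\in K_n$. Let $k\le n$ be the smallest integer such that $2e^{-k}\le|x-y|_\infty\vee2e^{-n}$. If $k\ge k_0+2$, then
\[
F_n(x)F_n(y)\le a_k^2\ \1_{A_{k-2}}(\omega(x))\ Z_{k,n}(\omega(x))\ Z_{k,n}(\omega(y)).
\]
The three random factors are determined by the noise outside $\Bc_{k-2}(x)$, in $\Bc_k(x)$, and in $\Bc_k(y)$, respectively. For $x\ne y$ these regions are disjoint, because $2e^{-k}\le|x-y|_\infty<2e^{1-k}$ and $2e+1<e^2$. For $x=y$, we have $k=n$ and the last two factors equal $1$. In both cases, \eqref{E:AP} gives
\[
\E[F_n(x)F_n(y)]\le a_k^2\,\Pb(A_{k-2})\le e^{\lambda k+o(k)}.
\]
If $k<k_0+2$, the same argument at level $k_0+2$, without the indicator, bounds the expectation by $a_{k_0+2}^2$. So for every $\eta>0$,
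\begin{equation}\label{E:second}
\E[F_n(x)F_n(y)]\le C_\eta\big(|x-y|\vee e^{-n}\big)^{-\lambda-\eta}.
\end{equation}

\emph{Step 3: a limiting measure.} Put
\[
\mathfrak m_n=e^{-dn}\sum_{x\in K_n}F_n(x)\delta_x,\qquad
\mathcal I_n(s)=\iint(|x-y|\vee e^{-n})^{-s}\,\mathfrak m_n(dx)\mathfrak m_n(dy).
\]
By \eqref{E:first} and \eqref{E:second}, $\E\mathfrak m_n(K)\ge c$ for large $n$, and $\sup_n\E\mathcal I_n(s)<\infty$ for $0\le s<d-\lambda$. Take $0=s_0<s_1<\cdots$ increasing to $d-\lambda$. By the Paley--Zygmund and Markov inequalities, there are constants $c'>0$ and $C_l$ such that
\[
\P\big(\mathfrak m_n(K)\ge c',\ \mathcal I_n(s_l)\le C_l\text{ for all }l\big)\ge c'
\]
for all large $n$. With probability at least $c'$, this event occurs for infinitely many $n$. A weak limit along such $n$ is a nonzero finite measure with finite $s_l$-energy for every $l$.

By \eqref{E:Phi}, $\mathfrak m_n$ is a.s.\ supported on
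\[
\{x\in K:\Phi_j(x)\le\theta+2e^{-\ell_k/4}\text{ for all }k_0\le k\le n\text{ and }j\in I_k\}.
\]
These sets are closed and decrease with $n$, so the limit is supported on their intersection. Taking $k=2j$ shows that the intersection lies in $\mathcal S(\theta)$. The conclusion of the proposition thus holds with positive probability.

\emph{Step 4: zero--one law.} Regard the conclusion as a property of the continuous function $(x,r)\mapsto\mu^*(Q(x,r))$. It is the projection of a Borel condition on this function and $\mathfrak m$, and so it is universally measurable. By \eqref{E:factor} and Lemma \ref{L:transfer}(i), the function $\Theta$ is a.s.\ unchanged when $\mu^*$ is replaced by $\mu_b$. Hence, for every $b>0$, the event is determined by the noise in $\{s<b\}$. By Kolmogorov's zero--one law, it has probability one.
\end{proof}

\section{Sharp monofractality: proof of Theorem \ref{T:mono}}\label{S:mono}

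\begin{proof}
We proved \eqref{E:inf} in Section \ref{S:slow}. The upper limit in \eqref{E:sup} equals $\limsup_jj^{-1/\alpha}\Phi_j(x)$. For $a>0$, put $t_j(a)=(aj/c^*)^{1/\alpha}$.

Let $a>d$. Cover $K$ by $O(e^{dj})$ cubes of side $2e^{-j}$. By \eqref{E:scale} and Proposition \ref{P:tail},
\[
\P\Big(\sup_K\Phi_j>t_j(a)\Big)\le e^{(d-a+o(1))j}.
\]
Borel--Cantelli gives the upper bound in \eqref{E:sup}.

Now let $a<d$, and let $K'\subset K$ be a cube. For large $j$, the set $K'\cap2e^{-j+\ell_j}\Z^d$ has $e^{dj-o(j)}$ points $x$, and their boxes $\Bc_{j-\ell_j}(x)$ are disjoint. So the variables $\phi_j^{\ell_j}(\omega(x))$ are independent. By Proposition \ref{P:tail} and Lemma \ref{L:local}, each exceeds $t_j(a)+1$ with probability $e^{-(a+o(1))j}$. The probability that none does is summable in $j$. By Lemma \ref{L:local}, so is the probability that one of them differs from $\Phi_j(x)$ by more than $1$.

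Hence, almost surely, $\sup_{K'}\Phi_j>t_j(a)$ for all large $j$. Applying this to countably many cubes $K'$ shows that the open sets
\[
\bigcup_{j\ge n}\{x:\Phi_j(x)>t_j(d-1/n)\},\qquad n\ge2,
\]
are a.s.\ dense in $K$. By Baire's theorem they have a common point in $K$, which gives the lower bound.
\end{proof}

\appendix
\section{The tail constant in every dimension}\label{S:tail}

The inequality \eqref{E:super} below comes from the proof of \cite[Proposition 3.14]{JSW}, and is also used in \cite[Lemma 2.6]{ABJJ}. Together with exact scaling, it gives the asymptotics of the moments. To pass to tails we use \cite[Lemma 2.3]{KM}: if $X\ge0$ and $k^{-1}\log(\E X^k/k!)\to-\log c$, then $t^{-1}\log\P(X>t)\to-c$.

\begin{proof}[Proof of Proposition \ref{P:tail}]
Let $Y=|\mu^*(Q(0,1))|$ and $\mathcal Z_N=\E Y^{2N}=\int_{Q(0,1)^{2N}}\varrho_\infty$. Split $Q(0,1)$ into $k^d$ equal cubes. In the integral for $\mathcal Z_{k^dN}$, keep only the configurations with $N$ charges of each sign in each cube. The integrand is then the product of the functions $\varrho_\infty$ of the individual cubes, times the exponential of the interaction between different cubes.

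Consider this interaction under the normalised product of the weights of the cubes. It is integrable, since $\varrho_\infty\in L^{1+\eps}_{\mathrm{loc}}$ by Lemma \ref{L:moment} with a slightly larger $\beta$. Its mean is zero, since exchanging the positive and negative charges in one cube preserves the measure and changes the sign of all interactions of that cube with the others. Jensen's inequality and scaling give
\begin{equation}\label{E:super}
\frac{\mathcal Z_{k^dN}}{((k^dN)!)^2}\ge\Big(k^{-2N\xi}\frac{\mathcal Z_N}{(N!)^2}\Big)^{k^d}.
\end{equation}
In terms of $u_N=N^{\xi/d}(\mathcal Z_N/(N!)^2)^{1/(2N)}$, this reads $u_{k^dN}\ge u_N$.

By Stirling's formula, $u_N\sim eN^{-1/\alpha}\|Y\|_{2N}$, which is bounded by Lemma \ref{L:moment}. Since $\|Y\|_p$ is nondecreasing in $p$ and $(k+1)^d/k^d\to1$, we get $\liminf_{N'}u_{N'}\ge u_N$ for every $N$. So $u_N$ converges to $\sup_Nu_N\in(0,\infty)$. We may therefore define $c^*\in(0,\infty)$ by
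\begin{equation}\label{E:norm}
\|Y\|_p\sim\Big(\frac p{e\alpha c^*}\Big)^{1/\alpha}\qquad(p\to\infty).
\end{equation}

Let $Y'\ge Y$ be the supremum in the proposition. Take an $\eta$-net of $Q(0,1)\times[e^{-1},1]$. By \eqref{E:scale} and Lemma \ref{L:chain},
\[
\|Y'\|_p\le(C\eta^{-d-1})^{1/p}\|Y\|_p+C\eta^{1/8}p^{1/\alpha}.
\]
Letting $p\to\infty$ and then $\eta\to0$ shows that $Y'$ also satisfies \eqref{E:norm}. Now apply \cite[Lemma 2.3]{KM} to $Y^\alpha$ and $(Y')^\alpha$, with $c=c^*$.
\end{proof}

\end{document}
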